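\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathsf{Reg}}
\DeclareMathOperator*{\argmax}{argmax}

\title{How Far Beyond the Stackelberg Value?\\ Tight Bounds against Mean-based Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can a player gain by manipulating a mean-based no-regret learner? Deng, Schneider and Sivan showed that he cannot beat the Stackelberg value $V$ if the learner has two actions, and that he sometimes can if she has three. We find the largest possible gain for every number $N$ of actions and every $V$. With the player's utilities in $[0,1]$, he earns at most $\min\{1,(N-1)V\}$ per round in every game, even if he is adaptive and knows the learner's algorithm. The bound is tight for all $N$ and $V$. It is approached against Follow-the-Regularized-Leader with a quadratic regularizer, in games where Multiplicative Weights concedes only $V$. When one strategy has to work against all mean-based learners, we show that the factor $N-1$ is still the right one, and we determine the lower-order correction up to an absolute constant. The upper bound comes from a random spanning forest on the learner's actions.
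\end{abstract}

\section{Introduction}

Two players repeat a bimatrix game for $T$ rounds. One of them, the \emph{learner}, runs a no-regret algorithm. The other, the \emph{optimizer}, knows this and plays to maximize his own utility. \citet{DSS19} showed that, under a mild assumption, the optimizer can secure the Stackelberg value $V$ of the game in an average round. He can do no better if the learner has only two actions. But they exhibit a game with three learner actions in which he beats $V$ against every \emph{mean-based} algorithm, a class that includes Multiplicative Weights, Follow-the-Perturbed-Leader and EXP3.

These results say when a gain is possible, but they do not say how large it can be. Does the two-action theorem have a counterpart for three or more actions? Can the optimizer collect his highest payoff in almost every round of a game whose Stackelberg value is tiny? Do all the standard learners concede the same amount? We answer these three questions.

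\paragraph{Our results.}
Normalize the optimizer's utilities to $[0,1]$, and let $N$ be the number of learner actions. Our main result is that, over games with Stackelberg value at most $v$ and over mean-based no-regret learners, the supremum of the optimizer's long-run utility per round is exactly
\[
\min\{1,\ (N-1)v\}.
\]
The upper bound (Theorem~\ref{thm:upper}) holds for adaptive optimizers and needs no assumption on the game. At $N=2$ it gives the two-action theorem. Its proof rests on a fact about arbitrary no-regret learners: the two actions on which the optimizer earns least bring him at most $VT+o(T)$ \emph{together} (Theorem~\ref{thm:weights}). The mean-based property then caps each of the other $N-2$ actions at $VT+o(T)$.

For the matching lower bound (Theorem~\ref{thm:ftrl}), we give games with $V=1/(N-1)$ in which the optimizer earns $1-\eps$ per round against Follow-the-Regularized-Leader (FTRL) with a suitable quadratic regularizer. In the same games he cannot beat $V$ against Multiplicative Weights. So the choice of regularizer alone can change his utility by the largest factor that the upper bound allows.

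We then turn to the utility $U^*$ that the optimizer can guarantee against \emph{all} mean-based learners at once, which \citet{DSS19} characterized as the value of a control problem. Let $f_N(v)$ be the supremum of $U^*$ over games with $N\ge3$ learner actions and $V\le v$. Theorems~\ref{thm:robust} and~\ref{thm:control} give, for all $v\in(0,1)$,
\begin{equation}\label{eq:sandwich}
\min\Big\{1,\ v+\frac{(N-2)v}{1+v^2/(1-v)}\Big\}\ \le\ f_N(v)\ \le\ \min\Big\{1,\ v+\frac{(N-2)v}{1+v^2/10}\Big\}.
\end{equation}
In particular, the supremum of $U^*/V$ is exactly $N-1$, and the supremum of $U^*-V$ is $1-\frac1{N-1}-O(N^{-3})$. The two sides of \eqref{eq:sandwich} differ only in the coefficient of $v^2$. We do not determine that coefficient.

\paragraph{Comparison to prior work.}
On our scale, the three-action example of \citet{DSS19} has $V=1/2$ and gives the optimizer $3/4$. For $N=3$ and $V\le1/2$, our games give him nearly $5/6$ against every mean-based learner, and nearly $1$ against FTRL. Larger gains are known in particular economic settings. \citet{BMSW18}, who introduced mean-based algorithms, extract the full welfare from a buyer in a Bayesian auction. \citet{GKS24} show that ``free-fall'' linear contracts can beat static ones by an unbounded factor as the instance varies. In the other direction, \citet{DRT19} show that a static linear contract earns at least a $1/N$ share of the optimal welfare, which limits the gain in that setting. For general games with $N\ge3$, we know of no earlier upper bound on the gain against mean-based learners in terms of $N$ and $V$. For arbitrary no-regret learners, \citet{BSV23} characterize the best utility attainable against any of them. No multiple of $V$ bounds that quantity (see Section~\ref{sec:factor}).

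\paragraph{Other related work.}
\citet{MMSS22} prove that a learner needs low swap regret to hold the optimizer to $V$ in all games, and \citet{LC25} give tight rates in terms of the swap regret. \citet{ACS24} study the set of outcomes, or menu, that an algorithm lets the optimizer reach. They show that all no-swap-regret algorithms have the same menu. Theorem~\ref{thm:ftrl} shows that FTRL algorithms do not. The complexity of optimizing against a learner is studied by \citet{ADD24}, \citet{ADR25} and \citet{SV26a}, and \citet{SV26b} study the surplus against FTRL in zero-sum games.

Our proofs borrow several tools. Computing $V$ by one linear program per learner action is due to \citet{CS06}. Reading the dual variables of incentive constraints as a Markov chain goes back to work on correlated equilibria \citep{HS89,Mye97}. The forest identity in Lemma~\ref{lem:forest} is known \citep{CA02}. The idea of repeating a closed loop in the learner's state space appears in \citet{DSS19}.

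\section{Model and Preliminaries}

\subsection{Games and equilibria}

The optimizer has a finite set of actions $\A$. The learner's actions are $\B=\{0,1,\dots,n\}$, so that $N=n+1\ge2$. When they play $(a,j)$, the optimizer receives $u_O(a,j)\in[0,1]$ and the learner receives $u_L(a,j)\in\R$. The scale of $u_L$ plays no role, so we leave it free. We write $u(a)\in\R^N$ for the vector $(u_L(a,j))_{j\in\B}$, and we extend all utilities linearly to mixed strategies $\alpha\in\Delta(\A)$. The \emph{Stackelberg value} is
\[
V=\max\{u_O(\alpha,j)\ :\ \alpha\in\Delta(\A),\ j\in\argmax_k u_L(\alpha,k)\}.
\]
In round $t$ the players simultaneously choose $a^t$ and $b^t$. The optimizer is \emph{non-adaptive} if his choices do not depend on the learner's past actions. Let $R_j=\sum_{t:\,b^t=j}u_O(a^t,j)$ be what he earns in the rounds where she plays $j$. His total utility is $\sum_jR_j$. Asymptotic notation refers to $T\to\infty$ with the game fixed.

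\subsection{Regret and mean-based algorithms}

For a map $\pi:\B\to\B$, let $\Reg(\pi)=\sum_t\big(u_L(a^t,\pi(b^t))-u_L(a^t,b^t)\big)$. Let $\Reg_r$ be the maximum of $\Reg(\pi)$ over maps that take at most $r$ values. Thus $\Reg_1$ is the usual regret and $\Reg_N$ is the swap regret. A learner is \emph{no-regret} if $\E[\Reg_1]\le o(T)$. Let $\sigma^t=\sum_{t'\le t}u(a^{t'})$ be the vector of her cumulative utilities.

\begin{definition}[\citealp{BMSW18}]
Action $j$ \emph{trails} in round $t$ if $\sigma^{t-1}_j<\max_k\sigma^{t-1}_k-\gamma T$. A learner is \emph{$\gamma$-mean-based} if, for all $t$ and $j$, the probability that $j$ trails and is played in round $t$ is at most $\gamma$. She is \emph{mean-based} if this holds for some $\gamma=o(1)$.
\end{definition}

Using $\sigma^t$ in place of $\sigma^{t-1}$ changes $\gamma$ by $O(1/T)$ and gives the same class.

For a strongly convex function $\Phi$ on $\Delta(\B)$, let $Q(x)=\argmax_{y\in\Delta(\B)}(x\cdot y-\Phi(y))$. \emph{FTRL with regularizer $\Phi$} draws $b^t$ from $Q(\sigma^{t-1}/\sqrt T)$. Its expected regret is $O(\sqrt T)$, and $Q$ is $1/\mu$-Lipschitz when $\Phi$ is $\mu$-strongly convex in the Euclidean norm \citep[see][]{SS12}. The negative entropy gives Multiplicative Weights. FTRL is also mean-based when $\Phi$ is quadratic. Indeed, $Q(x)_j=0$ as soon as some $x_k-x_j$ exceeds $2\max_y\|\nabla\Phi(y)\|_\infty$, so $\gamma=T^{-1/4}$ works for large $T$.

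\subsection{The control problem}

A \emph{control strategy} is a finite sequence of steps. Step $i$ has a length $t_i>0$, a mixed strategy $\alpha_i$ and a \emph{label} $j_i\in\B$, and $\sum_it_i=1$. The state $h(t)\in\R^N$ starts at $0$ and moves with velocity $u(\alpha_i)$ during step $i$. The label must satisfy $h_{j_i}(t)=\max_kh_k(t)$ throughout the step. The value of the strategy is $\sum_it_iu_O(\alpha_i,j_i)$, and $U^*$ is the supremum of these values. Strategies with one step show that $U^*\ge V$.

\citet{DSS19} assume that no learner action is weakly dominated and that the vectors $u(a)$ positively span $\R^N$. Under these assumptions they show that, for each $\eps>0$, some non-adaptive optimizer earns $(U^*-\eps)T-o(T)$ against every mean-based learner, and that no non-adaptive optimizer guarantees $(U^*+\eps)T$. We use this theorem only to interpret $U^*$. Our upper bounds need neither assumption.

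\section{Upper bounds against no-regret learners}

\subsection{Certifying the Stackelberg value}

Given nonnegative numbers $\Lambda=(\lambda_{jk})_{j\ne k}$ and a vector $x\in\R^N$, write
\[
(\Lambda x)_j=\sum_{k\ne j}\lambda_{jk}(x_k-x_j).
\]
We say that $\Lambda$ \emph{certifies} a number $v$ if
\begin{equation}\label{eq:cert}
u_O(a,j)\le v+(\Lambda u(a))_j\qquad\text{for all }a\in\A,\ j\in\B.
\end{equation}
By linearity, \eqref{eq:cert} then holds for mixed strategies too.

\begin{lemma}\label{lem:cert}
Some $\Lambda$ certifies $V$. Conversely, if some $\Lambda$ certifies $v$, then $V\le v$.
\end{lemma}
\begin{proof}
Fix $j$, and consider maximizing $u_O(\alpha,j)$ over $\alpha\in\Delta(\A)$ subject to $u_L(\alpha,k)\le u_L(\alpha,j)$ for all $k\neq j$. If this linear program is feasible, its value is at most $V$, and optimal dual variables $\lambda_{jk}$ satisfy \eqref{eq:cert} with $v=V$. If it is infeasible, Farkas' lemma gives $\lambda_{jk}\ge0$ with $(\Lambda u(a))_j\ge1$ for all $a$, and \eqref{eq:cert} holds again. For the converse, note that $(\Lambda u(\alpha))_j\le0$ whenever $j$ is a best response to $\alpha$.
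\end{proof}

\subsection{Weighting the learner's actions}

A \emph{forest} $F$ on $\B$ designates some actions as roots and gives every other action $i$ a parent $F(i)$, without creating a cycle. Following parents from $j$ leads to a root $\rho_F(j)$. The weight of $F$ is $\omega(F)=\prod_i\lambda_{i,F(i)}$, where the product is over non-roots. Let $\F_m$ be the set of forests with $m$ roots and let $W_m$ be their total weight. Note that $W_N=1$.

We need the following identity \citep{CA02}. A short proof is in the appendix.

\begin{lemma}\label{lem:forest}
For all $2\le m\le N$, $j\in\B$ and $x\in\R^N$,
\[
\sum_{F\in\F_m}\omega(F)\,(\Lambda x)_{\rho_F(j)}=\sum_{F\in\F_{m-1}}\omega(F)\,\big(x_{\rho_F(j)}-x_j\big).
\]
\end{lemma}

The left side averages the certificate, and the right side is a regret. This gives a bound that holds for every learner.

\begin{theorem}\label{thm:weights}
For every game and every $r\in\{1,\dots,N-1\}$, there are weights $c_j\in[0,1]$ with $\sum_jc_j\ge r+1$ and a constant $\kappa\ge0$ such that every transcript of play satisfies
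\[
\sum_jc_jR_j\le VT+\kappa\,\Reg_r .
\]
In particular, the sum of the $r+1$ smallest $R_j$ is at most $VT+\kappa\,\Reg_r$.
\end{theorem}
\begin{proof}
Let $\Lambda$ certify $v=V$, and let $m$ be the least integer with $m\ge r+1$ and $W_m>0$. Draw $F\in\F_m$ with probability $\omega(F)/W_m$, and let $c_j$ be the probability that $j$ is a root. Then $c_j\in[0,1]$ and $\sum_jc_j=m$. Using in turn $u_O\ge0$, the certificate, and Lemma~\ref{lem:forest}, we get for all $a$ and $j$ that
\begin{equation}\label{eq:round}
\begin{aligned}
c_j\,u_O(a,j)&\le\E_F\big[u_O(a,\rho_F(j))\big]\le v+\E_F\big[(\Lambda u(a))_{\rho_F(j)}\big]\\
&=v+\frac1{W_m}\sum_{F\in\F_{m-1}}\omega(F)\big(u_L(a,\rho_F(j))-u_L(a,j)\big).
\end{aligned}
\end{equation}
Summing over the pairs $(a^t,b^t)$ gives
\[
\sum_jc_jR_j\le VT+\frac1{W_m}\sum_{F\in\F_{m-1}}\omega(F)\,\Reg(\rho_F).
\]
Set $\kappa=W_{m-1}/W_m$. If $m=r+1$, each map $\rho_F$ here takes $r$ values, so the last term is at most $\kappa\,\Reg_r$. If $m>r+1$, then $W_{m-1}=0$, so both the last term and $\kappa$ vanish.
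\end{proof}

For $r=N-1$ all the weights equal $1$. This case contains both the no-swap-regret theorem and the two-action theorem of \citet{DSS19}. What we need below is the case $r=1$.

\subsection{The factor $N-1$}\label{sec:factor}

A mean-based learner abandons an action before the optimizer can earn much more than $VT$ from it.

\begin{lemma}\label{lem:single}
Let $\Lambda$ certify $V$, and let $\lambda=\max_j\sum_{k\ne j}\lambda_{jk}$. Against a $\gamma$-mean-based learner, $\E[R_j]\le VT+(1+\lambda)\gamma T+1$ for every $j$.
\end{lemma}
\begin{proof}
Let $B_j$ count the rounds in which $j$ trails and is played, so that $\E[B_j]\le\gamma T$. If $j$ is played in no other round, then $R_j\le B_j$. Otherwise, let $t$ be the last round in which $j$ is played and does not trail. Since $u_O\in[0,1]$,
\[
R_j\le B_j+1+\sum_{t'<t}u_O(a^{t'},j)\le B_j+1+VT+(\Lambda\sigma^{t-1})_j\le B_j+1+VT+\lambda\gamma T .
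\]
Taking expectations proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
In every game, any optimizer facing a $\gamma$-mean-based learner has expected utility at most
\[
(N-1)VT+\kappa\,\E[\Reg_1]+(N-2)\big((1+\lambda)\gamma T+1\big),
\]
where $\kappa,\lambda\ge0$ depend only on the game. If the learner is mean-based and no-regret, this is at most $(N-1)VT+o(T)$.
\end{theorem}
\begin{proof}
Take the weights of Theorem~\ref{thm:weights} for $r=1$, and write
\[
\sum_jR_j=\sum_jc_jR_j+\sum_j(1-c_j)R_j .
\]
The first sum is at most $VT+\kappa\,\Reg_1$. The coefficients in the second sum are nonnegative and total at most $N-2$. Apply Lemma~\ref{lem:single} to each of its terms.
\end{proof}

Neither hypothesis on the learner can be dropped. First, let $\A=\B$ and $u_O(i,j)=-u_L(i,j)=\mathbf 1[i=j]$, so that $V=1/N$. Follow-the-Leader with ties broken toward the lowest index is mean-based. Cycling through $0,1,\dots,n$ earns $T=NVT$ against it, which matches the bound implied by Lemma~\ref{lem:single} alone.

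Second, let $N=3$, $u(a)=(-\eps,-1,0)$ and $u(a')=(-1,1,0)$, with $0<\eps<1$. Let $u_O(a,0)=1$, and let $u_O$ vanish elsewhere. Action $0$ is strictly dominated, so $V=0$. Consider the script that plays $(a',1)$ for $\lceil\eps T\rceil$ rounds and $(a,0)$ afterwards. No prefix of it has positive regret. A learner who follows the script, and switches to Multiplicative Weights if the optimizer leaves it, is therefore no-regret. She concedes at least $(1-\eps)T-1$.

\section{Exploiting mean-based learners}

We first show that Theorem~\ref{thm:upper} is tight, using one well-chosen learner. We then ask how close the optimizer can come to it without knowing which mean-based learner he faces. Throughout this section $N\ge3$, that is, $n\ge2$.

\subsection{Attaining the factor $N-1$}

In the game below, the optimizer wants the learner to match his action. He also has two actions that affect only the cumulative utility of action $0$. We choose the regularizer so that this one quantity acts as a dial, which selects among all of the learner's other actions.

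\begin{theorem}\label{thm:ftrl}
For every $N\ge3$ and $\eps>0$, there is a game with $V=U^*=1/(N-1)$ in which:
\begin{enumerate}
\item a non-adaptive optimizer earns at least $(1-\eps)T-o(T)$ in expectation against FTRL with some strongly convex quadratic regularizer;
\item no optimizer earns more than $VT+o(T)$ in expectation against Multiplicative Weights.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\A=\{a_1,\dots,a_n,a_+,a_-\}$. Set $u_O(a_j,j)=1$ for $1\le j\le n$, and let $u_O$ vanish elsewhere. For a small $\delta>0$, the learner's utilities are
\[
u(a_\pm)=\pm e_0,\qquad u_L(a_j,0)=0,\qquad u_L(a_j,k)=\delta\big(\tfrac1n-\mathbf 1[j=k]\big)\quad(1\le j,k\le n),
\]
where $e_k$ is the $k$th unit vector. In the control problem, let $m_k(t)$ be the total weight placed on $a_k$ up to time $t$. A step labelled $j\ge1$ has $m_j=\min_km_k$ throughout, so its reward is the increase in $\min_km_k$. Steps labelled $0$ earn nothing. Hence $V\le U^*\le1/n$. The uniform mixture of $a_1,\dots,a_n$ makes the learner indifferent and earns $1/n$, so equality holds.

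\textbf{Part 1.} For a large $D\ge n$, let $z=(-D,1,2,\dots,n)\in\R^N$ and
\[
\Phi(y)=\tfrac12(z\cdot y)^2+\tfrac12\sum_{k=1}^nk^2y_k+\tfrac18\|y\|_2^2 .
\]
This function is $\frac14$-strongly convex, so $Q$ is $4$-Lipschitz. For $1\le j\le n$, put
\[
y^j=(1-\eta_j)e_j+\eta_je_0,\qquad\eta_j=\frac{2j}{D+j}.
\]
Then $z\cdot y^j=-j$. For $k\ge1$ it follows that
\[
\partial_k\Phi(y^j)=\tfrac12\big((k-j)^2-j^2\big)+\tfrac14y^j_k ,
\]
which is smallest at $k=j$. Let $H_j=\partial_0\Phi(y^j)-\partial_j\Phi(y^j)$. The coordinates $0$ and $j$ of $H_je_0-\nabla\Phi(y^j)$ are then equal and maximal. This is the optimality condition for $y^j$, so $Q(H_je_0)=y^j$. Let $H=\max_j|H_j|$, and note that $H$ does not depend on $\delta$.

Fix a small $\theta>0$ and let $K=\lfloor\theta\sqrt T/\delta\rfloor$. The optimizer repeats the following sweep. For $j=1,\dots,n$, he plays $a_+$ or $a_-$ until $\sigma_0=\lfloor H_j\sqrt T\rfloor$, and then he plays $a_j$ for $K$ rounds.

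For $k\ge1$, the coordinate $\sigma_k$ returns to $0$ after every sweep, and $|\sigma_k|\le\delta K$ at all times. So while $a_j$ is being played,
\[
\big\|\sigma/\sqrt T-H_je_0\big\|_2\le\theta\sqrt n+1/\sqrt T ,
\]
and the learner plays $j$ with probability at least $1-2n/D-4\theta\sqrt n-o(1)$. Each adjustment of $\sigma_0$ takes at most $2H\sqrt T+1$ rounds, and a sweep takes $O(\sqrt T)$ rounds. Choose $D$ and $\theta$ so that $2n/D+4\theta\sqrt n\le\min\{\eps,1\}/2$. The optimizer's expected utility per round is then at least
\[
\Big(1-\frac\eps2\Big)\frac{\theta}{\theta+2H\delta}-o(1),
\]
and this is at least $1-\eps-o(1)$ when $\delta$ is small enough.

\textbf{Part 2.} Now let $m_k$ be the number of times $a_k$ has been played so far. Put $\beta=\delta/\sqrt T$ and $Z=\sum_{k\ge1}e^{-\beta m_k}$. Multiplicative Weights plays $j\ge1$ with probability at most $p_j=e^{-\beta m_j}/Z$. A round of $a_j$ thus earns at most $p_j$ in expectation, and it multiplies $Z$ by
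\[
1-p_j(1-e^{-\beta})\le\exp\big(-p_j(1-e^{-\beta})\big).
\]
Since $Z$ starts at $n$ and ends at no less than $e^{-\beta T/n}$, the expected utility is at most
\[
\frac{\beta T/n+\ln n}{1-e^{-\beta}}=\frac Tn+O(\sqrt T).\qedhere
\]
\end{proof}

Every learner action in this game is the unique best response to some mixed strategy, so none is weakly dominated. Adding two actions with $u=\pm(1,\dots,1)$ and $u_O=0$ makes the vectors $u(a)$ positively span $\R^N$, and it affects nothing in the proof.

Multiplying $u_O$ by $\min\{1,(N-1)v\}$ and combining with Theorem~\ref{thm:upper} gives our main result. For $N=2$, the lower bound comes from the constant game $u_O\equiv v$.

\begin{corollary}
Let $N\ge2$ and $v\in(0,1]$. Over all games with $N$ learner actions and $V\le v$, all mean-based no-regret learners and all optimizers, the supremum of $\limsup_{T\to\infty}\frac1T\E[\sum_jR_j]$ is $\min\{1,(N-1)v\}$.
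\end{corollary}

\subsection{Exploiting all mean-based learners at once}

The dial of the last subsection came from the regularizer. To handle every mean-based learner we build a dial into the game. The optimizer drives the cumulative utilities around a closed loop on which every action takes the lead in turn. As the cumulative utility of action $n$ rises, it selects the actions $1,\dots,n-1$ one after another. Action $n$ itself leads on the way back down.

\begin{theorem}\label{thm:robust}
Let $N\ge3$, $v\in(0,1)$ and $\eps>0$, and put
\[
U=\min\Big\{1,\ v+\frac{(N-2)v}{1+v^2/(1-v)}\Big\}.
\]
There is a game with $V\le v$ and $U^*\ge U-\eps$ in which one non-adaptive optimizer earns at least $(U-\eps)T-o(T)$ in expectation against every mean-based learner. No learner action is weakly dominated, and the vectors $u(a)$ positively span $\R^N$.
\end{theorem}
\begin{proof}
Let $s=(n-1)v/(1-v+v^2)$. The second term in the minimum equals $v+(1-v)s$. If $s>1$, we decrease $v$ until $s=1$, which leaves $U=1$. So we may assume that $s\le1$ and $U=v+(1-v)s$.

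\textbf{The loop.} Divide $[0,1]$ into consecutive phases $0,1,\dots,n$ of lengths
\[
t_0=1-s,\qquad t_1=\dots=t_{n-2}=v,\qquad t_{n-1}=v(1-vs),\qquad t_n=vs .
\]
These lengths sum to $1-s(1-v+v^2)+(n-1)v=1$. For $1\le j\le n$, let $y_j$ be the continuous function on $[0,1]$ with $y_j(0)=0$ that has slope $v-1$ in phase $j$ and slope $v$ in the other phases, with two exceptions: $y_{n-1}$ is constant in phase $n$, and $y_n$ is constant in phase $0$. We have $y_j(1)=0$ for all $j$, because
\[
t_j=v\quad(1\le j\le n-2),\qquad t_{n-1}=v(1-t_n),\qquad t_n=v(1-t_0).
\]
For $1\le j\le n-1$, let $\ell_j(x)=\sum_{i=j}^{n-2}(iv^2-x)$. This function is affine with slope $-\nu_j$, where $\nu_j=n-1-j$, and $\ell_{n-1}=0$. For a small $\xi>0$, define a closed path $h:[0,1]\to\R^N$ by
\begin{align*}
h_0&=0, & h_{n-1}&=h_n+\xi^2(y_{n-1}-\xi),\\
h_n&=y_n-\xi, & h_j&=h_{n-1}+\xi^4\ell_j(h_{n-1})+\xi^5y_j\quad(1\le j\le n-2).
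\end{align*}
It has constant velocity in each phase.

Fix a time $\tau$ in the interior of phase $j$. We claim that $h_j(\tau)$ is the unique largest coordinate of $h(\tau)$ for all small enough $\xi$.
\begin{itemize}
\item If $j=0$, then $y_n=0$, so $h_k=-\xi+O(\xi^2)<0$ for all $k\ge1$.
\item If $j=n$, then $y_n>0$ and $y_{n-1}=0$. So $h_n>0$, and $h_k=h_n-\xi^3+O(\xi^4)$ for $1\le k\le n-1$.
\item If $1\le j\le n-1$, then $y_n>0$ and $y_{n-1}>0$, so $h_{n-1}>h_n>h_0$. For $1\le k\le n-1$ we have $h_k-h_{n-1}=\xi^4\big(\ell_k(y_n)+O(\xi)\big)$. Also $y_n>(j-1)v^2$, and $y_n<jv^2$ if $j\le n-2$. Since $\ell_k(y_n)-\ell_{k+1}(y_n)=kv^2-y_n$, the unique maximizer of $\ell_k(y_n)$ is $k=j$.
\end{itemize}
We can therefore fix $\xi$, and then $\mu>0$, so that the following holds outside a set of times of measure at most $\eps/2$: the action whose phase it is leads all the others by at least $\mu$. Call these times \emph{good}. They form a finite union of intervals.

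\textbf{The game.} The optimizer has actions $a_0,\dots,a_n$, where $u(a_i)$ is the velocity of $h$ in phase $i$ (omit $a_0$ if $t_0=0$). Set $u_O(a_0,0)=v$ and $u_O(a_j,j)=1$ for $j\ge1$. He also has $2N$ auxiliary actions with $u=\pm\zeta e_k$, for a small $\zeta>0$. All other values of $u_O$ are $0$. The auxiliary actions give the last sentence of the theorem.

To bound $V$, set
\[
\lambda_{n,0}=1,\qquad\lambda_{n-1,n}=\xi^{-2},\qquad\lambda_{j,n-1}=\xi^{-5}(1-\xi^4\nu_j),\qquad\lambda_{j,0}=\nu_j/\xi\qquad(1\le j\le n-2),
\]
and let all other entries be $0$. These are nonnegative for small $\xi$. Substituting gives $(\Lambda h)_0=0$ and
\[
(\Lambda h)_n=\xi-y_n,\qquad(\Lambda h)_{n-1}=\xi-y_{n-1},\qquad(\Lambda h)_j=-\ell_j(0)/\xi-y_j\quad(1\le j\le n-2).
\]
So for $j\ge1$, the quantity $v+(\Lambda u(a_i))_j$ is $v$ minus the slope of $y_j$ in phase $i$. It equals $1$ if $i=j$, and it is $0$ or $v$ otherwise. For $j=0$ it equals $v$. Thus \eqref{eq:cert} holds for $a_0,\dots,a_n$. It also holds for the auxiliary actions if $\zeta$ is small enough. Lemma~\ref{lem:cert} gives $V\le v$.

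\textbf{The strategy.} Let $K=\lfloor\theta T\rfloor$ for a small constant $\theta>0$, and let $C=\|h(0)\|_1/\zeta$. The optimizer first spends at most $CK$ rounds on auxiliary actions, to bring $\sigma$ to $Kh(0)+O(1)$. He then repeats the loop, playing $a_i$ for $\lfloor t_iK\rfloor$ rounds for $i=0,\dots,n$.

The number of repetitions is bounded in terms of $\theta$. Hence $\sigma=Kh(\tau)+O(1)$ in every round, where $\tau$ is the current position in the loop. If $\tau$ is good and lies in phase $j$, then $j$ leads by at least $\mu K-O(1)$. This exceeds $\gamma T$ for large $T$, so a $\gamma$-mean-based learner plays $j$ with probability at least $1-N\gamma$. Since $vt_0+t_1+\dots+t_n=v(1-s)+s=U$, each full loop earns at least $(U-\eps/2)K-o(T)$. The initial rounds and the last, incomplete loop take at most $(C+1)\theta T$ rounds. For small enough $\theta$, the total is at least $(U-\eps)T-o(T)$.

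The same schedule without rounding is a control strategy, once its steps are subdivided at the changes of leader. Its value is at least $U-\eps$.
\end{proof}

\subsection{The largest value of the control problem}

When $s\le1$, the value in Theorem~\ref{thm:robust} is $U=(N-1)v-v^2s$, slightly below the bound of Theorem~\ref{thm:upper}. Our last theorem, proved in the appendix, shows that a loss of this order cannot be avoided.

\begin{theorem}\label{thm:control}
Every game with $N\ge3$ learner actions satisfies
\[
U^*\le V+\frac{(N-2)V}{1+V^2/10}.
\]
\end{theorem}

The right side increases with $V$ on $[0,1]$, so Theorems~\ref{thm:robust} and~\ref{thm:control} prove \eqref{eq:sandwich}. They also give the extreme ratio and the extreme gap.

\begin{corollary}
Over games with $N\ge3$ learner actions and $V>0$, the supremum of $U^*/V$ is $N-1$. For $N\ge4$, the supremum of $U^*-V$ lies between $1-v_N$ and $1-\frac1{N-1}$, where $v_N=\frac1{N-1}+O(N^{-3})$ is the smaller root of $(N-1)v-v^2=1$.
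\end{corollary}
\begin{proof}
Theorem~\ref{thm:control} gives $U^*\le(N-1)V$, and hence $U^*-V\le\min\{1-V,(N-2)V\}\le1-\frac1{N-1}$. For the lower bounds, apply Theorem~\ref{thm:robust} with $v\to0$, and then with $v=v_N$, where $s=1$ and $U=1$.
\end{proof}

One question remains open: the exact coefficient of $v^2$ in \eqref{eq:sandwich}. In particular, we do not know whether the loop of Theorem~\ref{thm:robust} is exactly optimal for $N\ge4$.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:forest}}

\begin{proof}
The left side is the sum of $\omega(F)\lambda_{ik}(x_k-x_i)$ over all pairs $(F,k)$ with $F\in\F_m$ and $k\ne i$, where $i=\rho_F(j)$. Adding the arc $i\to k$ to $F$ gives a directed graph $F'$ whose arcs have weight product $\omega(F)\lambda_{ik}$. We group the terms by $F'$.

If $F'$ is a forest, it has $m-1$ roots. The pairs that produce it are obtained by deleting one arc of the path from $j$ to $\rho_{F'}(j)$. Their terms telescope to $\omega(F')(x_{\rho_{F'}(j)}-x_j)$. Every forest in $\F_{m-1}$ arises in this way unless $j$ is one of its roots, in which case it contributes $0$ to the right side.

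If $F'$ is not a forest, it has exactly one cycle, and the path from $j$ runs into that cycle. The pairs that produce $F'$ are obtained by deleting one arc of the cycle. Their terms telescope to $0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:control}}

\begin{proof}
We may assume $U^*>V$. Fix a control strategy of value $U>V$ and a number $v$ with $V<v<U$. Put
\[
L=(N-1)v-U,\qquad\Gamma=U-v\in(0,1-v].
\]
We will show that $L\ge v^2\Gamma/10$. This is equivalent to $\Gamma\le(N-2)v/(1+v^2/10)$, so letting $v\to V$ and $U\to U^*$ proves the theorem.

Two consecutive steps with the same label can be replaced by their time-weighted average. This keeps the strategy valid, because the set where a given coordinate is maximal is convex, and it preserves the value. So we assume that consecutive labels differ. Take a certificate of $V$ and add a small positive constant to all its entries. The result is a certificate $\Lambda$ of $v$ with all $\lambda_{jk}>0$.

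We view $\Lambda$ as the generator of an irreducible continuous-time Markov chain on $\B$. Let $S$ be a nonempty proper subset of $\B$, and start the chain at $k\in S$. Let $\G_{ki}$ be the expected time it spends at $i\in S$ before leaving $S$, and let $p_{kl}$ be the probability that it leaves $S$ by moving to $l\notin S$. We use three standard facts. The matrix $\G$ is invertible, being minus the inverse of the $S\times S$ block of the generator. It satisfies $0\le\G_{ki}\le\G_{ii}$. Finally, for every $x\in\R^N$,
\begin{equation}\label{eq:green}
x_k=\sum_{l\notin S}p_{kl}\,x_l-\sum_{i\in S}\G_{ki}(\Lambda x)_i .
\end{equation}

\medskip\noindent\textbf{Step 1 (Deficits).}
Let $R_j$ now denote the reward earned in the steps labelled $j$, and call $d_j=v-R_j$ the \emph{deficit} of $j$. Then $\sum_jd_j=v+L$. Define
\[
g_j(t)=vt+(\Lambda h(t))_j .
\]
In a step that uses $\alpha$, the certificate gives $g_j'\ge u_O(\alpha,j)\ge0$ for every $j$. Also $g_j(t)\le vt$ whenever $h_j(t)$ is maximal.

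Let $w_j(t)$ be the growth of $g_j$ up to time $t$ during the steps \emph{not} labelled $j$. Let $\tau_j$ be the end of the last step labelled $j$, or $0$ if there is none. Then $R_j+w_j(\tau_j)\le g_j(\tau_j)\le v\tau_j$, and so
\[
d_j\ge v(1-\tau_j)+w_j(\tau_j)\ge0 .
\]
For nonempty $S\subseteq\B$, write $d(S)=\sum_{j\in S}d_j$ and $\tau_S=\min_{j\in S}\tau_j$. Since each $w_j$ is nondecreasing,
\begin{equation}\label{eq:deficit}
d(S)\ge v(1-\tau_S)+\sum_{j\in S}w_j(\tau_S).
\end{equation}

Draw a random forest from $\F_2$ with probability proportional to its weight, and let $c_j$ be the probability that $j$ is a root, so that $\sum_jc_j=2$. Integrate \eqref{eq:round}, with $m=2$, along the strategy. The integral of the learner's utility is $\max_kh_k(1)$, because the label is always a maximal coordinate. So the regret term is at most $0$, and $\sum_jc_jR_j\le v$. Equivalently, $\sum_jc_jd_j\ge v$, that is,
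\begin{equation}\label{eq:weighted}
\sum_j(1-c_j)\,d_j\le L .
\end{equation}

\medskip\noindent\textbf{Step 2 (No action carries the whole deficit).}
We claim that for every $b\in\B$,
\begin{equation}\label{eq:spread}
d(\B\setminus\{b\})\ge v^2/2 .
\end{equation}
Let $S=\B\setminus\{b\}$ and $\tau=\tau_S$. For $k,i\in S$, put $A_{ki}=\G_{ii}-\G_{ki}\ge0$ and $A_k=\sum_{i\in S}A_{ki}$. Let $\overline A$ and $\underline A$ be the largest and smallest of the $A_k$, and choose $j^*$ with $A_{j^*}=\overline A$. We have $\overline A>0$, since $|S|\ge2$ and the rows of $\G$ are distinct. Define
\[
\psi_k(t)=\sum_{i\in S}A_{ki}\,g_i(t)+(\overline A-A_k)vt,\qquad\Psi=\max_{k\in S}\psi_k .
\]
By \eqref{eq:green},
\[
\psi_k=h_k-h_b+\sum_{i\in S}\G_{ii}(\Lambda h)_i+\overline Avt ,
\]
so $\psi_k-h_k$ does not depend on $k$. Hence $\Psi=\psi_k$ during any step labelled $k\in S$.

Recall that $A_{kk}=0$ and $A_{ki}\le\overline A$. In steps labelled $j^*$ we therefore have $\Psi'\le\overline A\sum_{i\in S}w_i'$. In all other steps, including those labelled $b$, we have $\Psi'\le\overline A\sum_{i\in S}w_i'+(\overline A-\underline A)v$ almost everywhere. Let $t^*$ be the time spent before $\tau$ in steps labelled $j^*$. Integrating from $\Psi(0)=0$ gives
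\[
\Psi(\tau)\le\overline A\sum_{i\in S}w_i(\tau)+(\overline A-\underline A)v(\tau-t^*).
\]
On the other hand, an index $k$ with $A_k=\underline A$ shows that
\[
\Psi(\tau)\ge\underline A\,\min_{i\in S}g_i(\tau)+(\overline A-\underline A)v\tau .
\]
Comparing the two bounds and dividing by $\overline A$, we get
\[
\sum_{i\in S}w_i(\tau)\ge\min\Big\{\min_{i\in S}g_i(\tau),\ vt^*\Big\}.
\]

Let $R=\min_{i\in S}R_i$. Rewards accrue at rate at most $1$, so each $i\in S$ has earned at least $R-(1-\tau)$ by time $\tau$. This amount is a lower bound on each $g_i(\tau)$ and on $t^*$. These quantities are nonnegative and $v\le1$, so $\sum_{i\in S}w_i(\tau)\ge v(R-1+\tau)$. Now \eqref{eq:deficit} gives $d(S)\ge vR\ge v(v-d(S))$. Hence $d(S)\ge v^2/(1+v)$, which proves \eqref{eq:spread}.

\medskip\noindent\textbf{Step 3 (Falling and rising steps).}
Let $b$ and $b'$ be two actions with the largest weights $c_j$, and from now on let $S=\B\setminus\{b,b'\}$. Call a step labelled $b$ \emph{falling} if $h_b-h_{b'}$ strictly decreases during it, and \emph{rising} otherwise. Use the same terms for steps labelled $b'$, with the two actions exchanged. Let $t_{\mathrm f}$ be the total length of the falling steps. We claim that
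\begin{equation}\label{eq:falling}
d(S)\ge v\,t_{\mathrm f}.
\end{equation}

Consider a falling step of length $t$, labelled $b$ say. It ends with $h_b\ge h_{b'}$, so it starts with $h_b>h_{b'}$. It is therefore not the first step. The previous label $k\ne b$ is tied with $b$ when the step starts, so $k\in S$. Let $x$ be the change in $h$ over the step. Then $x_k\le x_b<x_{b'}$, and \eqref{eq:green} gives
\[
\sum_{i\in S}\G_{ki}(\Lambda x)_i=p_{kb}\,x_b+p_{kb'}\,x_{b'}-x_k\ge0 .
\]
Thus $(\Lambda x)_i\ge0$ for some $i\in S$, and $w_i$ grows by at least $vt$ during the step. The falling steps before $\tau_S$ are counted by the sum in \eqref{eq:deficit}, and those after $\tau_S$ have total length at most $1-\tau_S$. This proves \eqref{eq:falling}.

Next, let $q$ be the probability that the roots of the random forest are $b$ and $b'$. We claim that rewards accrue at rate at most $v/q$ in every rising step. Suppose the step is labelled $b$ and uses $\alpha$. Let $x=u(\alpha)$, so that $x_b\ge x_{b'}$. Let $\tilde\Lambda$ be $\Lambda$ with all the entries $\lambda_{b'k}$ set to $0$. Under $\tilde\Lambda$, forests in which $b'$ is a root keep their weights, and all other forests have weight $0$.

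Apply Lemma~\ref{lem:forest} to $\tilde\Lambda$ with $m=2$ and $j=b$. The right side is a nonnegative multiple of $x_{b'}-x_b\le0$. Hence
\[
\sum_{F\in\F_2:\ b'\text{ is a root}}\omega(F)\big(v+(\tilde\Lambda x)_{\rho_F(b)}\big)\le vW_2 .
\]
Every term on the left is nonnegative. If the roots of $F$ are $b$ and $b'$, its term is at least $\omega(F)\,u_O(\alpha,b)$. So $q\,u_O(\alpha,b)\le v$, as claimed.

\medskip\noindent\textbf{Step 4 (Conclusion).}
Suppose that $L<v^2\Gamma/10$. Every $j\in S$ has $c_j\le2/3$, so \eqref{eq:weighted} gives
\[
d(S)\le3L<3v^2/10 .
\]
By \eqref{eq:spread}, both $d_b$ and $d_{b'}$ exceed $v^2/5$. Using \eqref{eq:weighted} again,
\[
1-q\le(1-c_b)+(1-c_{b'})\le5L/v^2<\Gamma/2 .
\]
In particular $q>v$, because $\Gamma\le1-v$.

Let $t_{\mathrm r}$ and $R_{\mathrm r}$ be the total length and the total reward of the rising steps. Step~3 gives $t_{\mathrm r}\ge qR_{\mathrm r}/v$. No step earns more than its length, so
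\[
1-U\ge t_{\mathrm r}-R_{\mathrm r}\ge R_{\mathrm r}\,(q-v)/v .
\]
It follows that
\[
v-R_{\mathrm r}\ge v\cdot\frac{\Gamma-(1-q)}{q-v}\ge\frac{v\Gamma}2 .
\]
On the other hand, $t_{\mathrm f}+R_{\mathrm r}\ge R_b+R_{b'}=v-L+d(S)\ge v-L$. Therefore $t_{\mathrm f}\ge v\Gamma/2-L$, and \eqref{eq:falling} gives
\[
3L\ge d(S)\ge v\,t_{\mathrm f}\ge v^2\Gamma/2-L .
\]
So $L\ge v^2\Gamma/8$, which contradicts our supposition.
\end{proof}

\end{document}
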